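\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Conf}{\mathsf{S}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Bo}{\mathcal{B}_0}
\newcommand{\Tail}{\mathrm{Tail}(\mathsf{S})}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}

\title{Rank-one perturbations of determinantal point processes:\\
gap probabilities and tail triviality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof that a determinantal point process with a Hermitian
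kernel has a trivial tail. Conditioning on a gap adds a positive trace class
operator to the kernel outside the gap. A cofactor expansion shows that such an
addition moves the probability of any event by at most the added trace. Almost
none of this trace lies near infinity, so a tail event is independent of every
gap, and hence of itself. The argument treats discrete and continuous spaces
together. It needs no discretization, martingales, Palm measures, or negative
association, and it does not use the discrete case of the theorem.
\end{abstract}

\section{Introduction}\label{s:1}

Let $S$ be a locally compact Polish space with a Radon measure $\m$, and let
$\Conf$ be the space of locally finite configurations on $S$. A probability
measure $\mu$ on $\Conf$ is a $(K,\m)$-determinantal point process if its
correlation functions with respect to $\m$ are
\begin{equation}\label{:1a}
\rho^n(x_1,\dots,x_n)=\det[K(x_i,x_j)]_{i,j=1}^n ,\qquad n\ge 1 .
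\end{equation}
The letter $K$ also denotes the integral operator on the complex Hilbert space
$L^2(S,\m)$ with this kernel. For a Borel set $A$ we write $K_A=1_AK1_A$.
Our only hypothesis is the usual one.

\smallskip\noindent
(A1) $K$ is self-adjoint, $0\le K\le I$, and $K_A$ is of trace class whenever
$A$ is relatively compact.
\smallskip

\noindent
As always, the diagonal of the kernel is normalized so that
$\int_AK(x,x)\,\m(dx)=\tr K_A$. Under (A1) there is exactly one such process
\cite{So,ST1}, and we denote it by $\mu_K$.

The tail $\sigma$-field $\Tail$, defined in \eqref{:2a}, consists of the events
that do not depend on the particles in any compact set. For discrete $S$ its
triviality is due to Shirai--Takahashi \cite{ST1,ST2} when the spectrum of $K$
lies in $(0,1)$, and to Lyons \cite{L03} in general. The continuous case was
conjectured in \cite{L14} and settled by Osada--Osada \cite{OO} and
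Bufetov--Qiu--Shamov \cite{BQS}. Our aim is to derive the result directly from
the formula for gap probabilities.

\begin{theorem}\label{t:11}
Assume \textup{(A1)}. Then $\mu_K(\T)\in\{0,1\}$ for every $\T\in\Tail$.
\end{theorem}

This contains Theorem 1.1 of \cite{OO}. As in \cite{BQS,L18}, the further
hypotheses of that paper, on partitions of $S$ and on the support of $\m$, are
not needed.

Here is the idea of the proof. Let $\V_A$ be the event that $A$ contains no
particle. These events determine the law of a simple point process, so it is
enough to show that a tail event is independent of each $\V_A$. Given $\V_A$,
the particles in a set $B$ disjoint from $A$ again form a determinantal
process. Its kernel is $K_B$ plus a positive operator whose trace tends to
zero as $B$ recedes to infinity. We therefore have to bound the effect of a
perturbation of small trace, uniformly over all events.

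It suffices to treat a perturbation $tuu^*$ of rank one, where $u$ is a unit
vector and $uu^*$ is the projection onto $\mathbb{C}u$. Determinants are affine
along such a perturbation, and so is the law $\mu_{K+tuu^*}$. The key point is
that the slope is a cofactor, so it does not depend on the row and column of
$K$ in the direction $u$. We may thus delete that row and column before
computing the slope. After the deletion, the whole interval $0\le t\le1$ is
admissible under (A1). An affine function from $[0,1]$ to $[0,1]$ has slope at
most one in absolute value, and this is the bound we need.

Let us compare this with the earlier proofs. The proof in \cite{OO} reduces the
problem to the discrete theorem of \cite{L03} through tree representations; see
the first footnote of \cite{L18} for a gap in its last step and a repair. The
shortest proof known to us is that of Lyons \cite{L18}. It is also a reduction
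to the discrete theorem, and it uses Goldman's transference principle and
L\'evy's martingale theorems. The proof in \cite{BQS} builds a martingale of
conditional kernels and estimates its variance, extending the method of
\cite{L03}. A further route goes through negative association
\cite[Theorem 3.7]{L14}. From that property, Poinas--Delyon--Lavancier
\cite{PDL} obtained a covariance inequality in $\mathbb{R}^d$ which also yields
tail triviality; see \cite{ABZ} for negatively associated Bernoulli sequences.
We use none of these results. Our inputs are the existence of $\mu_K$ with its
gap probabilities, basic properties of Fredholm determinants, and the
$\pi$-$\lambda$ theorem. The two estimates that we prove on the way can also be
deduced from deeper known theorems (Remark \ref{r:21}). Our contribution is to
obtain them, and with them Theorem \ref{t:11}, from the rank-one identity in
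Lemma \ref{l:31}.

Section \ref{s:2} collects the standard facts and states the two estimates,
Theorems \ref{t:21} and \ref{t:22}. They are proved in Sections \ref{s:3} and
\ref{s:4}, respectively. Theorem \ref{t:11} is deduced in Section \ref{s:5},
and Section \ref{s:6} contains examples.

\section{Set up and main results}\label{s:2}

Let $\Bo$ be the family of relatively compact Borel subsets of $S$. A
configuration is a measure $\s=\sum_i\delta_{s_i}$ that is finite on $\Bo$. It
is called simple if the points $s_i$ are distinct. The Borel $\sigma$-field
$\mathcal{B}(\Conf)$ of the vague topology is generated by the maps
$\s\mapsto\s(A)$, $A\in\Bo$. For a Borel set $B$, put
$\pi_B(\s)=\s(\cdot\cap B)$. Fix relatively compact open sets
$S_1\subset S_2\subset\cdots$ with union $S$, and set
\begin{equation}\label{:2a}
\Tail=\bigcap_{r=1}^\infty\sigma[\pi_{S_r^c}],\qquad\qquad
\V_A=\{\s\in\Conf\,;\ \s(A)=0\}\quad(A\in\Bo).
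\end{equation}

Let $\KK$ be the set of operators satisfying (A1). We identify $L^2(A)$ with a
subspace of $L^2(S,\m)$, and write $vv^*$ for the operator
$f\mapsto(\int\bar vf\,d\m)\,v$. We use the following standard facts.

\smallskip\noindent
(F1) For each $K\in\KK$, the process $\mu_K$ exists, is carried by the simple
configurations, and satisfies
\begin{equation}\label{:2b}
\mu_K(\V_A)=\det(I-K_A)\qquad\text{for all }A\in\Bo .
\end{equation}
See \cite{So,ST1} and \cite[Section 3]{L14}. Simplicity holds because
$\rho^2(x,x)=0$, and \eqref{:2b} is the inclusion--exclusion formula applied
to \eqref{:1a}.

\smallskip\noindent
(F2) For trace class operators $M$, the Fredholm determinant $\det(I-M)$ is
continuous in the trace norm. In particular, it is the limit of the leading
principal minors of the matrix of $I-M$ in any orthonormal basis. It is
multiplicative, and it equals $\prod_j(1-\lambda_j)$, where the $\lambda_j$ are
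the eigenvalues of $M$ counted with algebraic multiplicity. See
\cite[Chapter 3]{Si}.

\smallskip
We also recall why gap probabilities determine a measure. This is the classical
theorem of R\'enyi and M\"onch \cite[Section 9.2]{DV}.

\begin{lemma}\label{l:21}
Two finite signed measures that are carried by the simple configurations and
agree on $\V_A$ for all $A\in\Bo$ are equal.
\end{lemma}

\begin{proof}
The events $\V_A$ form a $\pi$-system, and $\V_\emptyset=\Conf$. Given
$A\in\Bo$, take finite Borel partitions $\{A_{n,i}\}_i$ of $A$ with mesh
tending to zero. For simple $\s$ we have
$\s(A)=\lim_n\#\{i\,;\,\s\notin\V_{A_{n,i}}\}$. So this $\pi$-system generates
the Borel $\sigma$-field on the simple configurations, and the $\pi$-$\lambda$
theorem applies.
\end{proof}

Our first estimate compares two processes.

\begin{theorem}\label{t:21}
Let $K,L\in\KK$, and suppose that $L-K$ is positive and of trace class. Then
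\begin{equation}\label{:2c}
|\mu_L(\T)-\mu_K(\T)|\le\tr(L-K)\qquad\text{for all }\T\in\mathcal{B}(\Conf).
\end{equation}
\end{theorem}

The second bounds the influence of a gap on events elsewhere. Let
$\|\cdot\|_{\HS}$ be the Hilbert--Schmidt norm. For $K\in\KK$ and $A\in\Bo$,
the inequality $K^2\le K$ gives
\begin{equation}\label{:2d}
\|K1_A\|_{\HS}^2=\tr(1_AK^21_A)\le\tr K_A<\infty .
\end{equation}

\begin{theorem}\label{t:22}
Let $K\in\KK$ and $A\in\Bo$, and let $B$ be a Borel set disjoint from $A$. Then
\begin{equation}\label{:2e}
|\mu_K(\T\cap\V_A)-\mu_K(\T)\,\mu_K(\V_A)|\le\|1_BK1_A\|_{\HS}^2
\qquad\text{for all }\T\in\sigma[\pi_B].
\end{equation}
\end{theorem}

\begin{remark}\label{r:21}
(1) Theorem \ref{t:21} also follows by coupling from the stochastic domination
of $\mu_K$ by $\mu_L$ \cite[Theorem 3.8]{L14}. In finite dimensions, an
analogous bound for free-fermionic states is proved in \cite{BMEL}.

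\noindent
(2) For bounded sets in $\mathbb{R}^d$, Theorem \ref{t:22} is a special case of
the covariance inequality in \cite[Sections 2.2 and 3.1]{PDL}, which is proved
there from negative association.
\end{remark}

\section{Proof of Theorem \ref{t:21}}\label{s:3}

We begin with the identity on which the whole argument rests.

\begin{lemma}\label{l:31}
Let $K\in\KK$, let $u\in L^2(S,\m)$ be a unit vector, and put $Q=I-uu^*$. Then
$K^0=QKQ$ and $K^1=QKQ+uu^*$ belong to $\KK$. If $t\in\mathbb{R}$ and
$K+tuu^*\in\KK$, then
\begin{equation}\label{:3a}
\mu_{K+tuu^*}-\mu_K=t\,(\mu_{K^1}-\mu_{K^0}).
\end{equation}
\end{lemma}

\begin{proof}
Since $0\le QKQ\le Q$, we have $0\le K^0\le K^1\le I$. Both operators differ
from $K$ by an operator of finite rank, so they belong to $\KK$.

By Lemma \ref{l:21}, it is enough to check \eqref{:3a} on $\V_A$ for $A\in\Bo$.
Put $v=1_Au$, so that $(uu^*)_A=vv^*$. If $v=0$, both sides vanish by
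\eqref{:2b}. Otherwise choose an orthonormal basis whose first vector is
$v/\|v\|$, and let $R$ be the orthogonal projection onto $v^\perp$. In this
basis, adding $tvv^*$ to an operator changes only its $(1,1)$ entry, by
$t\|v\|^2$. Hence, for every trace class operator $M$,
\begin{equation}\label{:3b}
\det(I-M-tvv^*)-\det(I-M)=-t\,\|v\|^2\det(I-RMR).
\end{equation}
Indeed, for the leading principal minors this is the expansion along the first
row, and (F2) lets us pass to the limit.

If $f\perp v$, then $1_Af\perp u$. Thus $Q1_AR=1_AR$, and therefore
$R(K^0)_AR=RK_AR$. We now apply \eqref{:3b} to $M=K_A$, and then to
$M=(K^0)_A$ with $t=1$. By \eqref{:2b},
\begin{align*}
\mu_{K+tuu^*}(\V_A)-\mu_K(\V_A)&=-t\,\|v\|^2\det(I-RK_AR),\\
\mu_{K^1}(\V_A)-\mu_{K^0}(\V_A)&=-\|v\|^2\det(I-RK_AR).
\end{align*}
This proves \eqref{:3a}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:21}]
Write $L-K=\sum_nt_nu_nu_n^*$ with orthonormal $u_n$ and $t_n>0$, so that
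$\sum_nt_n=\tr(L-K)$. The operators $K_n=K+\sum_{j\le n}t_ju_ju_j^*$, with
$K_0=K$, lie between $K$ and $L$ and so belong to $\KK$. Lemma \ref{l:31} gives
\[
\mu_{K_n}-\mu_{K_{n-1}}=t_n\nu_n ,
\]
where $\nu_n$ is a difference of two probability measures on the simple
configurations. Since $K_n-L\to0$ in trace norm, \eqref{:2b} and (F2) give
$\mu_{K_n}(\V_A)\to\mu_L(\V_A)$ for $A\in\Bo$. Hence the finite signed measures
$\mu_L-\mu_K$ and $\sum_nt_n\nu_n$ agree on every $\V_A$, and they are equal by
Lemma \ref{l:21}. As $|\nu_n(\T)|\le1$ for each $n$, we obtain \eqref{:2c}.
\end{proof}

\section{Proof of Theorem \ref{t:22}}\label{s:4}

Let $K$, $A$, and $B$ be as in Theorem \ref{t:22}. The next lemma is the
well-known description of the process conditioned on a gap. It is the simplest
case of the conditional kernels in \cite{BQS}; see also \cite{Bu}. We include
the proof, which is a Schur complement computation.

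\begin{lemma}\label{l:41}
Suppose that $\mu_K(\V_A)>0$. Then there is an $L\in\KK$ such that
\begin{gather}
\mu_K(\,\cdot\,|\V_A)\circ\pi_B^{-1}=\mu_L,\label{:4a}\\
L\ge K_B,\qquad
\tr(L-K_B)\le\|1_BK1_A\|_{\HS}^2\big/\mu_K(\V_A).\label{:4b}
\end{gather}
\end{lemma}

\begin{proof}
Let $D$ be the operator $I-K_A$ on $L^2(A)$. The eigenvalues $\lambda_j$ of
$K_A$ lie in $[0,1]$, so
$0<\mu_K(\V_A)=\prod_j(1-\lambda_j)\le1-\|K_A\|$. Thus $D$ is positive and
invertible, with $\|D^{-1}\|\le1/\mu_K(\V_A)$. For a Borel set $C\subset B$,
put $G_C=1_CK1_A$, and define
\[
L=K_B+G_BD^{-1}G_B^* .
\]
Then \eqref{:4b} is immediate, and $L-K_B$ is of trace class by \eqref{:2d}.

On $L^2(A)\oplus L^2(C)$, block multiplication gives
\begin{equation}\label{:4c}
I-K_{A\cup C}=\begin{pmatrix}D&-G_C^*\\-G_C&I-K_C\end{pmatrix}
=U^*\begin{pmatrix}D&0\\0&I-L_C\end{pmatrix}U,
\qquad U=\begin{pmatrix}I&-D^{-1}G_C^*\\0&I\end{pmatrix}.
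\end{equation}
First take $C=B$. The left side is positive and $U$ is invertible, so
$L=L_B\le I$. Hence $L\in\KK$.

Next take $C\subset B$ relatively compact. Then $G_C$ is a block of the trace
class operator $K_{A\cup C}$. So $U-I$ is of trace class and nilpotent, and
$\det U=\det U^*=1$. Taking determinants in \eqref{:4c}, we get
\[
\mu_K(\V_A\cap\V_C)=\mu_K(\V_A)\det(I-L_C).
\]
For an arbitrary $C\in\Bo$ we have $\pi_B^{-1}(\V_C)=\V_{C\cap B}$ and
$L_C=L_{C\cap B}$. Therefore the two sides of \eqref{:4a} agree on every
$\V_C$, and Lemma \ref{l:21} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:22}]
If $\mu_K(\V_A)=0$, the left side of \eqref{:2e} is zero. Otherwise take $L$
from Lemma \ref{l:41}. By \eqref{:2b} and Lemma \ref{l:21}, we also have
$\mu_K\circ\pi_B^{-1}=\mu_{K_B}$. Every $\T\in\sigma[\pi_B]$ satisfies
$\pi_B^{-1}(\T)=\T$. So \eqref{:4a} and Theorem \ref{t:21} give
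\[
|\mu_K(\T|\V_A)-\mu_K(\T)|=|\mu_L(\T)-\mu_{K_B}(\T)|\le\tr(L-K_B).
\]
Multiplying by $\mu_K(\V_A)$ and using \eqref{:4b}, we obtain \eqref{:2e}.
\end{proof}

\section{Proof of Theorem \ref{t:11}}\label{s:5}

Let $\T\in\Tail$ and $A\in\Bo$. For all large $r$ we have $A\subset S_r$, and
Theorem \ref{t:22} with $B=S_r^c$ gives
\[
|\mu_K(\T\cap\V_A)-\mu_K(\T)\,\mu_K(\V_A)|
\le\int_{S_r^c}\int_A|K(x,y)|^2\,\m(dy)\,\m(dx).
\]
The right side tends to zero as $r\to\infty$, by \eqref{:2d} and dominated
convergence. Thus the measures $\mu_K(\T\cap\,\cdot\,)$ and $\mu_K(\T)\,\mu_K$
agree on every $\V_A$, and they are equal by Lemma \ref{l:21}. Evaluating them
at $\T$, we find $\mu_K(\T)=\mu_K(\T)^2$. \qed

\section{Examples related to random matrices}\label{s:6}

The sine, Airy, Bessel, and Ginibre kernels satisfy (A1) (see \cite{So,OO}), so
Theorem \ref{t:11} applies to each of them. In two cases we write out the rate
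given by Theorem \ref{t:22}. Let $0<a<r$, let $A\subset\{|x|\le a\}$ be a Borel
set, and let $\T$ be any event determined by the particles in $\{|x|\ge r\}$.

\begin{example}[Sine point process]
Take Lebesgue measure on $\mathbb{R}$ and $K(x,y)=\sin(x-y)/(\pi(x-y))$. From
$|K(x,y)|^2\le\pi^{-2}(x-y)^{-2}$ we get
\[
|\mu_K(\T\cap\V_A)-\mu_K(\T)\,\mu_K(\V_A)|\le\frac{4a}{\pi^2(r-a)} .
\]
\end{example}

\begin{example}[Ginibre point process]
Take $\m(dx)=\pi^{-1}e^{-|x|^2}dx$ on $\mathbb{C}$ and $K(x,y)=e^{x\bar y}$.
Here $|K(x,y)|^2\,\m(dx)\,\m(dy)=\pi^{-2}e^{-|x-y|^2}dx\,dy$, so
\[
|\mu_K(\T\cap\V_A)-\mu_K(\T)\,\mu_K(\V_A)|\le a^2e^{-(r-a)^2}.
\]
\end{example}

\begin{thebibliography}{99}

\bibitem{ABZ} K. Alishahi, M. Barzegar, M. Zamani,
On tail triviality of negatively dependent stochastic processes,
\emph{Ann. Probab.} \textbf{51} (2023), doi:10.1214/23-AOP1626.

\bibitem{BMEL} L. Bittel, A. A. Mele, J. Eisert, L. Leone,
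Optimal trace-distance bounds for free-fermionic states: testing and improved
tomography, arXiv:2409.17953.

\bibitem{Bu} A. I. Bufetov,
Multiplicative functionals of determinantal processes,
\emph{Russian Math. Surveys} \textbf{67} (2012), 181--182.

\bibitem{BQS} A. I. Bufetov, Y. Qiu, A. Shamov,
Kernels of conditional determinantal measures and the Lyons--Peres completeness
conjecture, \emph{J. Eur. Math. Soc.} \textbf{23} (2021), 1477--1519;
arXiv:1612.06751.

\bibitem{DV} D. J. Daley, D. Vere-Jones,
\emph{An Introduction to the Theory of Point Processes}, Vol. II, 2nd ed.,
Springer, 2008.

\bibitem{L03} R. Lyons,
Determinantal probability measures,
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{98} (2003), 167--212.

\bibitem{L14} R. Lyons,
Determinantal probability: basic properties and conjectures,
\emph{Proceedings of the ICM, Seoul 2014}, Vol. IV, 137--161; arXiv:1406.2707.

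\bibitem{L18} R. Lyons,
A note on tail triviality for determinantal point processes,
\emph{Electron. Commun. Probab.} \textbf{23} (2018), no. 72, 1--3;
arXiv:1807.06167.

\bibitem{OO} H. Osada, S. Osada,
Discrete approximations of determinantal point processes on continuous spaces:
tree representations and tail triviality,
\emph{J. Stat. Phys.} \textbf{170} (2018), 421--435; arXiv:1603.07478.

\bibitem{PDL} A. Poinas, B. Delyon, F. Lavancier,
Mixing properties and central limit theorem for associated point processes,
\emph{Bernoulli} \textbf{25} (2019), 1724--1754; arXiv:1705.02276.

\bibitem{ST1} T. Shirai, Y. Takahashi,
Random point fields associated with certain Fredholm determinants I: fermion,
Poisson and boson point processes,
\emph{J. Funct. Anal.} \textbf{205} (2003), 414--463.

\bibitem{ST2} T. Shirai, Y. Takahashi,
Random point fields associated with certain Fredholm determinants II: fermion
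shifts and their ergodic and Gibbs properties,
\emph{Ann. Probab.} \textbf{31} (2003), 1533--1564.

\bibitem{Si} B. Simon,
\emph{Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., 2005.

\bibitem{So} A. Soshnikov,
Determinantal random point fields,
\emph{Russian Math. Surveys} \textbf{55} (2000), 923--975.

\end{thebibliography}
\end{document}
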